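\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introA}{Theorem \ref{cancellation}}
\newtheorem*{introB}{Theorem \ref{factors}}
\newtheorem*{introC}{Theorem \ref{partners}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}

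\title{Cancellation of holomorphic symplectic factors in derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a criterion for two varieties to be derived equivalent in terms of an autoequivalence of their product. We verify it by deforming Fourier--Mukai kernels along non-torsion gerbes, and conclude that a simply connected holomorphic symplectic variety can be cancelled from any derived equivalence of products. We also show that derived equivalent products of hyperk\"ahler varieties have derived equivalent factors. This answers a question of Huybrechts and Nieper-Wi\ss kirchen for such products and determines all of their Fourier--Mukai partners.
\end{abstract}

\section{Introduction}

A complex projective manifold with trivial canonical bundle has a finite \'etale cover which is a product of an abelian variety, hyperk\"ahler varieties and Calabi--Yau varieties \cite{Be}. These manifolds are also the main source of nontrivial equivalences between bounded derived categories of coherent sheaves. This paper studies when an equivalence between two products gives equivalences between their factors.

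For isomorphisms of varieties this is the classical cancellation problem \cite{Fu}, where one can begin by restricting the isomorphism to a fibre. A derived equivalence need not admit such a restriction. If $S$ is a K3 surface, for example, the spherical twist in $\sO_S$ induces an autoequivalence of $\D(S\times Z)$ which sends every skyscraper sheaf to an object with full support. Our first result says that cancellation holds nevertheless.

\begin{introA}
Let $Y$ be a simply connected holomorphic symplectic variety, and let $Z,Z'$ be arbitrary smooth projective varieties. If $\D(Y\times Z)\cong\D(Y\times Z')$, then $\D(Z)\cong\D(Z')$.
\end{introA}

\noindent To our knowledge this is new even when $Y$ is a K3 surface. Simple connectivity is needed. Shioda \cite{Sh} found elliptic curves with $E\times E'\cong E\times E''$ and $E'\not\cong E''$, and derived equivalent elliptic curves are isomorphic. Thus the statement fails for $Y=E\times E$.

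Huybrechts and Nieper-Wi\ss kirchen asked whether derived equivalent varieties with $c_1=0$ have derived equivalent hyperk\"ahler and Calabi--Yau factors \cite[Question 0.2]{HN}. They proved that a Fourier--Mukai partner of a hyperk\"ahler variety is hyperk\"ahler. For derived equivalent products of hyperk\"ahler varieties, they matched the dimensions and second Betti numbers of the factors \cite[Theorem 0.4, Proposition 4.11]{HN}. Taelman \cite{Ta}, Leijnse \cite{Le} and Abuaf \cite{Ab} have since compared the Hodge structures and homological motives of derived equivalent symplectic varieties. These results are cohomological and do not produce functors between the factors. We obtain the following.

\begin{introB}
Let $X=A\times Y_1\times\dots\times Y_r\times Z$ and $X'=A'\times Y'_1\times\dots\times Y'_{r'}\times Z'$, where $A,A'$ are abelian, the $Y_i,Y'_j$ are hyperk\"ahler, and $Z,Z'$ are products of Calabi--Yau varieties. If $\D(X)\cong\D(X')$, then $r=r'$ and, after renumbering,
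\begin{enumerate}
\item[(i)] $\D(Z)\cong\D(Z')$,
\item[(ii)] $\D(Y_i\times Z)\cong\D(Y'_i\times Z')$ for every $i$,
\item[(iii)] $\D(Y_i)\cong\D(Y'_i)$ if $Z$ is a point or if $Y_i$ is a surface.
\end{enumerate}
\end{introB}

\noindent There is no assumption on the deformation type or the Betti numbers of the $Y_i$. The question therefore has a positive answer for all products without Calabi--Yau factors. It also has one for products of an abelian variety, K3 surfaces and a single Calabi--Yau variety. In the test case $\D(Y\times Z)\cong\D(Y'\times Z')$ proposed in \cite{HN}, we get $\D(Z)\cong\D(Z')$ in all dimensions, but $\D(Y)\cong\D(Y')$ only for surfaces. We do not separate several Calabi--Yau factors, and we do not treat \'etale quotients of products.

Together with a theorem of Abuaf, Theorem \ref{factors} reduces the classification of Fourier--Mukai partners of simply connected symplectic varieties to the irreducible case.

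\begin{introC}
Let $Y_1,\dots,Y_r$ be hyperk\"ahler varieties. The Fourier--Mukai partners of $Y_1\times\dots\times Y_r$ are exactly the products $Y'_1\times\dots\times Y'_r$ with $\D(Y'_i)\cong\D(Y_i)$ for all $i$.
\end{introC}

The proofs rest on one construction. Let $\sigma$ be a symplectic form on $Y$, and twist sheaves by the Brauer class $\exp(t\bar\sigma)$ for a very general $t\in\C$. Twisted sheaves then have isotropic support, as Ben-Bassat, Block and Pantev observed for formal gerbes on tori \cite{BBP}. It follows that a twisted kernel can be restricted to a general fibre over $Y$. The idea of simplifying an equivalence by a non-algebraic deformation is due to Huybrechts, Macr\`i and Stellari \cite{HMS}, and the first order theory is due to Toda \cite{To}.

An equivalence $\D(Y\times Z)\cong\D(Y'\times Z')$ may carry our deformation to a noncommutative one. To avoid this, we add a second copy of $Z'$ and consider the involution of $\D(Y\times Z\times Z')$ which exchanges the two copies. We show that this involution deforms with the same gerbe on both sides. Its restriction to a fibre is an autoequivalence of $\D(Z\times Z')$ which behaves like an exchange of factors. We call such an autoequivalence a switch, and we extract from it an equivalence $\D(Z)\cong\D(Z')$.

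In \S\ref{background} we collect the results we quote. In \S\ref{switches} we define switches and prove the criterion for derived equivalence. Twisted kernels are the subject of \S\ref{twisted}, and in \S\ref{construction} we use them to construct switches. The three theorems above are proved in \S\ref{applications}.

\subsection{Notation and conventions}
Varieties are smooth, projective and connected over $\C$, and a point is allowed. A variety is \emph{symplectic} if it has a nowhere degenerate holomorphic $2$-form. It is \emph{hyperk\"ahler} if in addition it is simply connected and $h^{2,0}=1$. A \emph{Calabi--Yau} variety is simply connected, has dimension $n\geq3$ and trivial canonical bundle, and satisfies $h^{i,0}=0$ for $0<i<n$.

We write $\D(X)$ for the bounded derived category. All functors are derived. A kernel \emph{on} $X$ is an object of $\D(X\times X)$, the first factor being the source. We use the same letter for a kernel and its integral functor. Convolution is written $PQ$, with $Q$ applied first, and its unit is $1_X=\sO_\Delta$. For objects $E,F$ we put
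\[
p(E,F)=\sum_i\dim\Hom(E,F[i])\,q^i\in\N[q^{\pm1}].
\]
This is multiplicative for external products.

\section{Background}\label{background}

\subsection{Integral functors}\label{integral}
An equivalence has a kernel, unique up to isomorphism, and it intertwines the twists by the canonical bundles \cite{Or}. By the Bondal--Orlov criterion \cite[Proposition 7.1]{Hu}, an integral functor $\Xi$ is fully faithful if $p(\Xi E,\Xi F)=p(E,F)$ for all skyscraper sheaves $E,F$. Its image is then admissible. The category $\D(X)$ is Krull--Schmidt, and it has no nontrivial completely orthogonal decomposition \cite[Proposition 3.10]{Hu}.

Let $G(X)=\Aut^0(X)\ltimes\Pic^0(X)$, regarded as a group of kernels. It is a connected algebraic group, and $G(X_1\times X_2)=G(X_1)\times G(X_2)$. Conjugation by an equivalence $\D(X)\cong\D(X')$ carries $G(X)$ onto $G(X')$ \cite[Th\'eor\`eme 4.18]{Ro}. We will use the implication
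\begin{equation}\label{boxcancel}
K\boxtimes g\cong K'\boxtimes g',\quad g,g'\in G(X)\quad\Longrightarrow\quad K\cong K'.
\end{equation}
To see it, restrict from $X\times X$ to $\{x\}\times X$ and push forward along $X$.

\subsection{Hochschild cohomology}\label{hochschild}
The algebra $\HH^*(X)=\Ext^*(1_X,1_X)$ is isomorphic to
\[
\HT^*(X)=\bigoplus_{i,j} H^i(X,\textstyle\bigwedge^jT_X)
\]
by the Todd-corrected Hochschild--Kostant--Rosenberg map \cite{CV}. This isomorphism respects the K\"unneth decompositions. Classes in $H^*(X,\sO_X)$ act on kernels by cup product, and $\HH^1(X)$ is the Lie algebra of $G(X)$.

Let $\Phi:\D(X)\to\D(X')$ be an equivalence. The actions on the source and target give algebra isomorphisms $\HH^*(X)\to\Ext^*(\Phi,\Phi)\leftarrow\HH^*(X')$. We denote the resulting isomorphism by $\Phi^{\HH}$. There is also the rational isomorphism $\Phi^H:H^*(X,\C)\to H^*(X',\C)$. When the canonical bundles are trivial, $\Phi^H$ intertwines, via $\Phi^{\HH}$, the contraction actions of $\HT^*(X)$ and $\HT^*(X')$. See \cite[Theorem 0.5]{HN} and \cite[Theorem 1.2]{MS}.

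\subsection{Symplectic varieties}\label{symplectic}
A simply connected symplectic variety $Y$ is a product of hyperk\"ahler varieties \cite{Be}. Let $\dim Y=2m$ and let $\sigma$ be a symplectic form. It identifies $\HH^*(Y)$ with the algebra $H^*(Y,\C)$, so $\HH^1(Y)=0$. Hence for every variety $W$,
\[
\HH^2(Y\times W)=\HH^2(Y)\oplus\HH^2(W).
\]
The class $\theta=[\bar\sigma]\in H^2(Y,\sO_Y)$ satisfies $\theta^m\neq0$ and $\theta^{m+1}=0$.

If $Y$ is hyperk\"ahler, then $\HH^2(Y)$ has dimension at least $3$ and carries the nondegenerate Beauville--Bogomolov form. Every nonzero $x\in\HH^2(Y)$ has $x^m\neq0$, and every isotropic $x$ has $x^{m+1}=0$ \cite{Bo}.

\section{Switches}\label{switches}

In this section $Z$ and $Z'$ are arbitrary varieties. We write $\omega$ and $\omega'$ for the kernels which tensor by $\omega_Z$ and $\omega_{Z'}$, on any product containing these factors.

\subsection{Definition of a switch}
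Let $\tau$ exchange the last two factors of $Z\times Z'\times Z'$. For a kernel $Q$ on $Z\times Z'$, put $Q_{12}=Q\boxtimes1_{Z'}$ and $Q_{13}=\tau Q_{12}\tau$. Consider the three convolutions
\begin{equation}\label{words}
w_1(Q)=QQ,\qquad w_2(Q)=Q_{12}Q_{13}Q_{12}\tau,\qquad w_3(Q)=\omega^{-1}Q\omega'Q.
\end{equation}
If $Z=Z'$ and $Q$ exchanges the two factors, all three are the identity.

\begin{definition}
A kernel $Q$ on $Z\times Z'$ is a \emph{switch} if $w_1(Q)$ and $w_3(Q)$ lie in $G(Z\times Z')$ and $w_2(Q)$ lies in $G(Z\times Z'\times Z')$.
\end{definition}

The condition on $w_1$ makes $Q$ invertible. We allow errors in $G$ because they appear when a relation between kernels is deformed.

\subsection{A criterion for derived equivalence}
We follow the proof of the Skolem--Noether theorem, with the category of kernels in place of a matrix algebra. A switch first gives a homomorphism.

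\begin{lemma}\label{homomorphism}
Let $Q$ be a switch. There is an integral functor $\Xi:\D(Z'\times Z')\to\D(Z\times Z)$ such that
\begin{equation}\label{conj}
\Xi(N)\boxtimes1_{Z'}\cong Q^{-1}(1_Z\boxtimes N)Q
\end{equation}
for all $N$. It satisfies $\Xi(1_{Z'})\cong1_Z$, $\Xi(MN)\cong\Xi(M)\Xi(N)$, and $\Xi(\omega')\in G(Z)\,\omega\,G(Z)$.
\end{lemma}

\begin{proof}
Let $g=w_1(Q)$, so that $Q^{-1}\cong g^{-1}Q$. Then
\begin{equation}\label{braid}
Q_{13}\cong Q_{12}^{-1}w_2(Q)\,\tau\,Q_{12}^{-1}\cong Q_{12}^{-1}(h_1\boxtimes h_2\boxtimes h_3)\,\tau\,Q_{12}
\end{equation}
for some $h_1\in G(Z)$ and $h_2,h_3\in G(Z')$.

Given kernels $R$ on $Z\times Z'\times Z'$ and $N$ on $Z'$, restrict $(1\boxtimes1\boxtimes N)R$ to the diagonal in the third factor and push forward along that diagonal. This partial trace is a kernel $\tr(R,N)$ on $Z\times Z'$. Base change and the projection formula give
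\begin{align*}
\tr(U_{12}RU'_{12},N)&\cong U\tr(R,N)\,U',\\
\tr((h_1\boxtimes h_2\boxtimes h_3)\tau,N)&\cong h_1\boxtimes h_2Nh_3,\\
\tr(Q_{13},N)&\cong\Xi_0(N)\boxtimes1_{Z'}.
\end{align*}
Here $\Xi_0$ is the integral functor whose kernel is $Q$ with its four factors reordered. Put $\Xi_1(N)=\Xi_0(h_2^{-1}Nh_3^{-1})$. Taking partial traces in \eqref{braid}, we find
\[
\Xi_1(N)\boxtimes1_{Z'}\cong Q^{-1}(h_1\boxtimes N)Q.
\]
In particular $\Xi_1(1_{Z'})\boxtimes1_{Z'}$ is invertible. Its inverse is its adjoint, so $\Xi_1(1_{Z'})$ is invertible by \eqref{boxcancel}. The functor $\Xi(N)=\Xi_1(1_{Z'})^{-1}\Xi_1(N)$ satisfies \eqref{conj}.

The remaining assertions follow from \eqref{conj} and \eqref{boxcancel}. For the last one, use $Q^{-1}\omega'Q\cong g^{-1}\omega\,w_3(Q)$.
\end{proof}

\begin{lemma}\label{xiequiv}
If $\dim\HH^*(Z)\leq\dim\HH^*(Z')$, then $\Xi$ is an equivalence.
\end{lemma}

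\begin{proof}
By \eqref{conj},
\[
p(\Xi M,\Xi N)\,p(1_{Z'},1_{Z'})=p(1_Z,1_Z)\,p(M,N).
\]
Take for $M$ the structure sheaf and for $N$ a skyscraper sheaf. We get $p(1_Z,1_Z)=\lambda\,p(1_{Z'},1_{Z'})$ with $\lambda\in\N[q^{\pm1}]$. The hypothesis forces $\lambda$ to be a power of $q$, and comparing lowest terms gives $\lambda=1$. Thus $\Xi$ preserves $p$ and is fully faithful.

Its image $\sI$ is admissible, contains $1_Z$, and is closed under convolution. It is also preserved by $G(Z\times Z)$, by the following argument of Kawatani and Okawa \cite{KO}. Choose classical generators $E$ of $\sI$ and $F$ of $\sI^\perp$. By semicontinuity, the elements $g$ with $\Hom^*(gE,F)=0$ form a Zariski open neighbourhood of the identity, and they satisfy $g\sI\subset\sI$. Every element of the connected group $G(Z\times Z)$ is a product of two of them.

Hence $G(Z)\subset\sI$. Since $\Xi(\omega')^{\pm1}\in\sI$, Lemma \ref{homomorphism} gives $\omega^{\pm1}\in\sI$. The Serre functor of $Z\times Z$ is a shift of $K\mapsto\omega K\omega$, so it maps $\sI$ onto itself. The left and right orthogonals of $\sI$ therefore agree. As $\D(Z\times Z)$ is indecomposable, they vanish.
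\end{proof}

\begin{theorem}\label{criterion}
Suppose that there is a switch on $Z\times Z'$ and that $\dim\HH^*(Z)\leq\dim\HH^*(Z')$. Then $\D(Z)\cong\D(Z')$.
\end{theorem}

\begin{proof}
Let $\Xi$ be the multiplicative equivalence constructed above. Recall that the kernel $A\boxtimes B$ acts by $C\mapsto R\Gamma(A\otimes C)\otimes B$. Put $M=\sO_{Z'}\boxtimes\sO_{Z'}$.

We first show that $\Xi(M)$ is an external product. For every kernel $N$ on $Z'$, the convolution $MNM$ is a sum of shifts of $M$. Therefore $\Xi(M)K\,\Xi(M)$ is a sum of shifts of the indecomposable object $\Xi(M)$, for every kernel $K$ on $Z$. If $K$ is a skyscraper sheaf, this convolution is the external product of two restrictions of $\Xi(M)$ to fibres. We can choose $K$ so that both are nonzero.

An external product of indecomposable objects is indecomposable. Indeed, a finite-dimensional $\Z$-graded algebra with local degree zero part is local, and a tensor product of finite-dimensional local $\C$-algebras is local. The Krull--Schmidt theorem now gives $\Xi(M)\cong A\boxtimes B$ for some $A,B\in\D(Z)$.

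Let $N_0$ be a skyscraper sheaf on $Z'\times Z'$. For $F,F'\in\D(Z')$ we have
\begin{equation}\label{rankone}
F'\boxtimes F\cong(\sO\boxtimes F)\,N_0\,(F'\boxtimes\sO).
\end{equation}
Put $C=\Xi(N_0)(B)$. From $MN_0M\cong M$ we get $R\Gamma(A\otimes C)\cong\C$. Define an integral functor
\[
E:\D(Z')\to\D(Z),\qquad E(F)=\Xi(\sO\boxtimes F)(C).
\]
Applying $\Xi$ to \eqref{rankone} with $F'=\sO$ gives $\Xi(\sO\boxtimes F)\cong A\boxtimes E(F)$. In the same way $\Xi(F'\boxtimes\sO)\cong E'(F')\boxtimes B$ for some object $E'(F')$. The general case of \eqref{rankone} then gives
\[
\Xi(F'\boxtimes F)\cong E'(F')\boxtimes E(F).
\]

Since $\Xi$ preserves $p$,
\begin{equation}\label{poincare}
p(A,A)\,p(EF_1,EF_2)=p(\sO,\sO)\,p(F_1,F_2).
\end{equation}
Taking $F_1=\sO$ and $F_2$ a skyscraper sheaf gives $p(\sO,\sO)=\mu\,p(A,A)$ with $\mu\in\N[q^{\pm1}]$. Similarly $p(\sO,\sO)=\mu'p(B,B)$ with $\mu'\in\N[q^{\pm1}]$. But $p(A,A)p(B,B)=p(\sO,\sO)^2$, so $\mu=q^k$ and $\mu'=q^{-k}$ for some $k$. Both $p(A,A)$ and $p(B,B)$ have a nonzero constant term, while $p(\sO,\sO)$ contains no negative powers. Hence $k=0$, and \eqref{poincare} shows that $E$ is fully faithful.

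Finally, let $T$ be right orthogonal to the image of $E$. Then $\sO\boxtimes T$ is right orthogonal to all $\Xi(F'\boxtimes F)$. These objects generate $\D(Z\times Z)$, so $T=0$. Thus $E$ is an equivalence.
\end{proof}

\section{Twisted kernels}\label{twisted}

In this section $(Y,\sigma)$ is a simply connected symplectic variety of dimension $2m$, $W$ is any variety, and $M=Y\times W$. We work in the analytic topology and refer to \cite{Ca} for twisted sheaves. The subscripts $1$ and $2$ denote pullback from the two copies of $Y$ in $M\times M$.

\subsection{The gerbe $\alpha$}
Choose a good cover $\{U_i\}$ of $Y$. Write $\bar\sigma=d\gamma^i$ on $U_i$ and $\gamma^j-\gamma^i=df^{ij}$ on overlaps, with $f^{ji}=-f^{ij}$. The constants $c^{ijk}=f^{ij}+f^{jk}+f^{ki}$ form a cocycle, which represents $[\bar\sigma]\in H^2(Y,\C)$ up to sign.

Let $t$ be the coordinate on $\C$. Let $T\subset\C$ be a point, a disc about $0$, or the subspace $T_n$ with coordinate ring $R_n=\C[t]/(t^{n+1})$. Then $\alpha=(\exp(tc^{ijk}))$ is a $2$-cocycle of units on $Y\times T$. A \emph{twisted kernel on $M$ over $T$} is a perfect complex of $\alpha_1^{-1}\alpha_2$-twisted sheaves on $M\times M\times T$. The twists on the middle factor cancel in a convolution. Thus twisted kernels can be composed, compatibly with base change in $T$. The twist is canonically trivial along the diagonal, which gives the unit $1_M$.

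\subsection{Kernels near the diagonal}

\begin{lemma}\label{near}\mbox{}
\begin{enumerate}
\item Let $K$ be a twisted kernel over $T_n$ or a disc, with $K|_{t=0}\cong1_M$. After shrinking the disc, $K\cong1_Y\boxtimes g$ for a $T$-valued point $g$ of $G(W)$.
\item Let $K$ be a twisted kernel over $T_n$ whose restriction $K_0$ to $t=0$ is invertible. Then multiplication by $t^n$ is an injection $\Ext^*(K_0,K_0)\to\Ext^*(K,K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal N\subset Y\times Y$ be a tubular neighbourhood of the diagonal. The cocycle $c_2-c_1$ has constant coefficients, and $\mathcal N$ deformation retracts onto the diagonal. So its trivialization along the diagonal extends over $\mathcal N$. Exponentiating, we identify twisted and untwisted complexes supported over $\mathcal N$, in such a way that the unit is $\sO_\Delta$.

(1) After shrinking, $K$ is a $T$-flat sheaf supported over $\mathcal N$. It is therefore an ordinary flat deformation of $\sO_\Delta$. Its support is finite over each copy of $M\times T$, and its two direct images are flat deformations of $\sO_M$. Hence $K$ is a line bundle on the graph of an automorphism, and it defines a $T$-valued point of $G(M)$. Since $\HH^1(Y)=0$, we have $G(M)=G(W)$.

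(2) By the first paragraph, the Ext algebra of the unit over $T_n$ is $\HH^*(M)\otimes R_n$. Convolution with $K$ gives a map of complexes of $R_n$-modules
\[
\HH^*(M)\otimes R_n\longrightarrow R\Hom(K,K).
\]
Its derived reduction modulo $t$ is an isomorphism because $K_0$ is invertible. As $t$ is nilpotent, the map itself is an isomorphism. Thus $\Ext^*(K,K)$ is free over $R_n$, with reduction $\Ext^*(K_0,K_0)$.
\end{proof}

\subsection{Supports for very general $t$}
Put $u=\bar\sigma_2-\bar\sigma_1$, a closed $(0,2)$-form on $M\times M$.

\begin{lemma}\label{isotropic}
For all $t\in\C$ outside a countable set, the following holds. If $K$ is a twisted kernel over the point $t$, then the image $\Gamma\subset Y\times Y$ of its support is isotropic for $\sigma_2-\sigma_1$. In particular,
\begin{itemize}
\item[$(*)$] $\dim\Gamma\leq\dim Y$, and every component of $\Gamma$ which dominates the first factor also dominates the second.
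\end{itemize}
\end{lemma}

\begin{proof}
Let $V$ be a component of the support of a cohomology sheaf $\mathcal F$ of $K$. We must show that $u$ vanishes on the smooth locus of $V$, so we may assume $d=\dim V\geq2$. Let $\nu:\widetilde V\to V\subset M\times M$ be a projective resolution.

The twisted sheaf $\nu^*\mathcal F$ has rank $r>0$. Its determinant is a line bundle twisted by the $r$th power of the cocycle, so that power is trivial in $H^2(\widetilde V,\sO^*)$. By the exponential sequence, $rt\,\nu^*[u]$ is the $(0,2)$-part of $2\pi i\lambda$ for some $\lambda\in H^2(\widetilde V,\Z)$. With $\eta$ a fixed K\"ahler form on $M\times M$, this gives
\[
rt\int_Vu\wedge\bar u\wedge\eta^{d-2}=2\pi i\int_{M\times M}\nu_*\lambda\cdot[\bar u]\cdot[\eta]^{d-2}.
\]
The two integrals depend only on the integral classes $[V]$ and $\nu_*\lambda$ on $M\times M$. They therefore range over countable sets which do not depend on $t$. For $t$ outside a countable set, the left integral must vanish. Its integrand is nonnegative on the smooth locus of $V$, and is zero exactly where $u|_V=0$. This proves that $\Gamma$ is isotropic.

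The dimension bound holds because $\sigma_2-\sigma_1$ is nondegenerate. On a component dominating the first factor we have $\sigma_2^m=\sigma_1^m\neq0$, so it dominates the second.
\end{proof}

\section{Constructing switches}\label{construction}

\subsection{Deformation of involutions}
We keep the notation of \S\ref{twisted}. In the next proof we compute obstructions by differentiating in $t$, as in the $T^1$-lifting method \cite{Ra}.

\begin{proposition}\label{deform}
Let $P$ be a kernel on $M=Y\times W$ such that $PP\cong1_M$ and $P^{\HH}$ is the identity on $\HH^2(Y)$. Then $P$ extends to a twisted kernel over a disc.
\end{proposition}

\begin{proof}
Represent $P$ by a bounded complex $(E,d_E)$ of vector bundles. Let $L$ be the Dolbeault algebra of $\mathcal{E}nd(E)$, with its total grading and differential $D=[\bar\partial+d_E,-]$. Its cohomology is $\Ext^*(P,P)$, and $u\in L^2$ is a central cocycle. We look for $b=b(t)\in L^1$ with $b(0)=0$ and
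\begin{equation}\label{MC}
Db+b^2=tu.
\end{equation}

Suppose that $b$ solves \eqref{MC} over $T$ and is holomorphic in $t$. Over $U_i\times U_j$, the operator
\[
\bar\partial+d_E+b-t(\gamma^j_2-\gamma^i_1)^{0,1}
\]
has square zero. Such an operator is locally gauge equivalent to the Dolbeault operator of a bounded complex of holomorphic vector bundles \cite{Bl,BSW}. The functions $\exp(tf^{ij})$ glue these local complexes to a twisted kernel over $T$ which extends $P$. For $T=T_n$ we call this kernel $P_n$. Its Ext algebra is the cohomology of $(L\otimes R_n,D+[b,-])$.

We claim that every solution over $T_n$ extends to $T_{n+1}$. Let $b=b_1t+\dots+b_nt^n$, and write
\[
Db+b^2-tu\equiv t^{n+1}o\pmod{t^{n+2}}.
\]
The left side is killed by $D+[b,-]$, so $Do=0$. We must show that $o$ is exact. Differentiating in $t$ gives
\[
Db'+[b,b']-u\equiv(n+1)t^no\pmod{t^{n+1}}.
\]
Put $\zeta=-(n+1)[o]\in\Ext^2(P,P)$. Then
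\begin{equation}\label{KS}
\theta_2-\theta_1=t^n\zeta\quad\text{in }\Ext^2(P_n,P_n).
\end{equation}
For $n=0$ this gives $\zeta=0$, because $P^{\HH}(\theta)=\theta$. Assume $n\geq1$, and identify $\Ext^*(P,P)$ with $\HH^*(M)$ through the action on the source.

The classes $\theta_1,\theta_2$ are central and their $(m+1)$st powers vanish. Since $t^{2n}=0$, equation \eqref{KS} yields
\[
0=(\theta_1+t^n\zeta)^{m+1}=(m+1)\,t^n\theta^m\zeta.
\]
By Lemma \ref{near}(2), $\theta^m\zeta=0$ in $\HH^*(Y)\otimes\HH^*(W)$. As $\theta^m\neq0$, the component of $\zeta$ in $\HH^2(W)$ is zero. Thus $\zeta\in\HH^2(Y)$, and $P^{\HH}$ fixes $\zeta$.

Now consider the convolution $P_nP_n$. Apply \eqref{KS} to each of its two factors and add. The contributions of $\theta$ on the middle copy of $Y$ cancel, so
\[
\theta_2-\theta_1=t^n\bigl(\zeta+P^{\HH}(\zeta)\bigr)=2t^n\zeta\quad\text{in }\Ext^2(P_nP_n,P_nP_n).
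\]
By Lemma \ref{near}(1), $P_nP_n\cong1_Y\boxtimes g$, and on this kernel $\theta_1=\theta_2$. Lemma \ref{near}(2) now gives $\zeta=0$, proving the claim.

It remains to find a convergent solution. Choose Hermitian metrics and let $J=D^*\mathbb G$, where $\mathbb G$ is the Green operator of the elliptic complex $L$. The operator $J$ gains one derivative in H\"older norms, and $DJo=o$ for exact $o$. By the implicit function theorem, the equation $b=J(tu-b^2)$ has a solution which is holomorphic for small $t$ and vanishes at $0$. It is smooth by bootstrapping. Its coefficients satisfy $b_{n+1}=-Jo$, with $o$ as above. By the claim and induction, $b$ solves \eqref{MC} to every order, and hence on a disc.
\end{proof}

\subsection{Restriction to a fibre}
Now let $W=Z\times Z'$. The formulas \eqref{words} also make sense for twisted kernels on $Y\times Z\times Z'$, with $Y\times Z$ as the first factor. In the following lemma $Y$ may be any variety if the twist is trivial.

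\begin{lemma}\label{restrict}
Let $P$ be a twisted kernel on $Y\times Z\times Z'$ over a point. Suppose that its support satisfies $(*)$, and that $w_k(P)\cong1_Y\boxtimes g_k$ with $g_1,g_3\in G(Z\times Z')$ and $g_2\in G(Z\times Z'\times Z')$. Then there is a switch on $Z\times Z'$.
\end{lemma}

\begin{proof}
For $y\in Y$, trivialize the twist near $y$ and let $I_y=\sO_y\boxtimes1_W$ be the kernel of the direct image under $\{y\}\times W\subset Y\times W$. By $(*)$, there is a dense Zariski open set $Y^\circ$ over which the first projection of $\Gamma$ has finite fibres.

Let $y\in Y^\circ$ and $K=PI_y$. This is the restriction of $P$ over $y$, so its support maps onto the finite set $\Gamma_y\subset Y$. The condition on $w_1$ makes $P$ invertible, and hence $\End(K)=\End(I_y)=\C$. It follows that $\Gamma_y$ is a single point $f(y)$. Local coordinates centred at $f(y)$ act on $K$ by scalars. These scalars are zero, because the coordinates vanish on the support.

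We deduce that
\begin{equation}\label{fibre}
PI_y\cong I_{f(y)}Q_y
\end{equation}
for some kernel $Q_y$ on $W$. Using the coordinates and GAGA, regard $K$ as an algebraic complex on $W\times W\times\mathbb A^{\dim Y}$ supported over the origin. Let $\pi$ be the projection which forgets one coordinate $x$. The resolution of the diagonal of $\mathbb A^1$ expresses $K$ as the cone of
\[
x-\pi^*\pi_*(x\cdot\mathrm{id}_K):\pi^*\pi_*K\longrightarrow\pi^*\pi_*K.
\]
Since $x\cdot\mathrm{id}_K=0$, this cone is $\pi_*K\boxtimes\sO_0$. The other coordinates act by zero on $\pi_*K$, so induction gives \eqref{fibre}.

Over $Y^\circ$ the set $\Gamma$ is the graph of $f$. By the second part of $(*)$, we can choose $y\in Y^\circ$ with $f(y)\in Y^\circ$. Composing $w_1(P)$ with $I_y$ gives $f(f(y))=y$. Composing $w_2(P)$ with $I_y\boxtimes 1_{Z'}$ then gives $f(f(f(y)))=y$. Thus $f(y)=y$. By \eqref{fibre} we have $\sO_y\boxtimes w_k(Q_y)\cong\sO_y\boxtimes g_k$ for each $k$. Therefore $w_k(Q_y)\cong g_k$, and $Q_y$ is a switch.
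\end{proof}

\subsection{Equivalences which match a factor}

\begin{theorem}\label{matched}
Let $\Phi:\D(Y\times Z)\to\D(Y'\times Z')$ be an equivalence. Suppose that either
\begin{enumerate}
\item[(a)] $Y,Y'$ are simply connected symplectic varieties and $\Phi^{\HH}(\HH^2(Y))=\HH^2(Y')$, or
\item[(b)] $Y,Y'$ are abelian varieties and $\HH^1(Z)=\HH^1(Z')=0$.
\end{enumerate}
Then $\D(Z)\cong\D(Z')$.
\end{theorem}

\begin{proof}
The hypotheses are symmetric, so we may assume $\dim\HH^*(Z)\leq\dim\HH^*(Z')$. Let $\kappa$ exchange the last two factors of $Y'\times Z'\times Z'$, and put
\[
P=(\Phi^{-1}\boxtimes1_{Z'})\,\kappa\,(\Phi\boxtimes1_{Z'}).
\]
This is a kernel on $Y\times Z\times Z'$. The relations in the symmetric group give $w_1(P)\cong1$ and $w_2(P)\cong1$. The canonical bundles of $Y$ and $Y'$ are trivial, so $\Phi\omega\cong\omega'\Phi$, which gives $w_3(P)\cong1$. By Theorem \ref{criterion}, it suffices to find a kernel to which Lemma \ref{restrict} applies.

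In case (a), $P^{\HH}$ is the identity on $\HH^2(Y)$, because $\kappa^{\HH}$ is the identity on $\HH^2(Y')$. Proposition \ref{deform} gives a family $P_t$ over a disc. By Lemma \ref{near}(1), the $w_k(P_t)$ have the required form for all small $t$. By Lemma \ref{isotropic}, we can choose such a $t$ for which $(*)$ holds.

In case (b), we show that $P$ itself satisfies $(*)$. The groups $G(Z)$ and $G(Z')$ are trivial, so $\Phi$ conjugates $G(Y)$ onto $G(Y')$. Hence $P$ commutes with the twist by any $\mathcal L\in\Pic^0(Y)$. This means that $P\cong P\otimes\delta^*\mathcal L$, where $\delta$ is the difference of the two projections to $Y$. Let $\nu:\widetilde V\to V$ resolve a component of the support of a cohomology sheaf of $P$, and let $r>0$ be the rank of the pulled back sheaf. Taking determinants shows that $\nu^*\delta^*\mathcal L^r$ is trivial for all $\mathcal L$. Thus $\Pic^0(Y)\to\Pic^0(\widetilde V)$ is zero, and $\delta$ is constant on $V$. So $\Gamma$ lies in a finite union of graphs of translations, which gives $(*)$.
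\end{proof}

The use of Rouquier's theorem to control supports, as in case (b), is standard. See \cite{Zu} for a recent separation of abelian factors from Fano factors.

\section{Cancellation and factorization}\label{applications}

\subsection{Locating a hyperk\"ahler factor}
To apply Theorem \ref{matched} we must know where an equivalence sends $\HH^2(Y)$. The use of the algebra $\HH^*$ for this purpose goes back to \cite{HN}.

\begin{lemma}\label{locate}
Let $Y$ be hyperk\"ahler, let $\Phi:\D(Y\times Z)\to\D(X_1\times\dots\times X_k)$ be an equivalence, and put $V=\HH^2(Y)$.
\begin{enumerate}
\item There is an index $j$ with $\Phi^{\HH}(V)\subset\HH^2(X_j)$.
\item If $\omega_Z$ is trivial, then $H^2(X_j,\sO)$ and $H^0(X_j,\bigwedge^2T)$ are not both zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to treat $k=2$, by comparing each factor with the product of the others. Identify the two Hochschild algebras, and let $\dim Y=2m$. Let $\partial$ be the derivation which multiplies $\HH^a(X_1)\otimes\HH^*(X_2)$ by $a$.

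For an isotropic $0\neq x\in V$, write $\partial x=x'+z$ with $x'\in V$ and $z\in\HH^2(Z)$. From $x^{m+1}=0$ we get $x^m(x'+z)=0$. Since $x^m\neq0$, this forces $z=0$. Isotropic vectors span $V$, so $\partial V\subset V$. Thus $V=V_2\oplus V_1\oplus V_0$, where
\[
V_2\subset\HH^2(X_1),\qquad V_1\subset\HH^1(X_1)\otimes\HH^1(X_2),\qquad V_0\subset\HH^2(X_2).
\]
Products of classes of degree one lie in $\HH^2(Z)$, so $V_1=0$.

Suppose that $V_2$ and $V_0$ are both nonzero. The isotropic cone is irreducible and spans $V$, so it contains a vector $x_2+x_0$ with $0\neq x_i\in V_i$. Then $(x_2+x_0)^{m+1}$ has the nonzero K\"unneth component $(m+1)x_2^m\otimes x_0$, a contradiction.

(2) We use the Hodge--Riemann relations in the manner of \cite{Ab}. Cup product with $\theta$ is a nonzero nilpotent operator on cohomology, and it commutes with its complex conjugate. Suppose that both groups vanish. Then $\Phi^H$ carries this operator to the contraction $\iota$ with a class in $H^1(X_j,T)$, and $\iota$ has the same properties.

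Now $\iota$ is a derivation of type $(-1,1)$. It kills a product K\"ahler class, because $H^2(X_j,\sO)=0$. So it preserves primitive cohomology and is skew for the polarization there. It follows that its adjoint for the Hodge inner product is $\bar\iota$. A normal nilpotent operator is zero. Thus $\iota$ vanishes on primitive cohomology, and hence everywhere, a contradiction.
\end{proof}

\subsection{Cancellation}

\begin{theorem}\label{cancellation}
Let $Y$ be a simply connected symplectic variety, and let $Z,Z'$ be arbitrary varieties. If $\D(Y\times Z)\cong\D(Y\times Z')$, then $\D(Z)\cong\D(Z')$.
\end{theorem}

\begin{proof}
Cancelling one factor at a time, we may assume that $Y$ is hyperk\"ahler. Let $\Phi$ be the equivalence and $V=\HH^2(Y)$. If $\Phi^{\HH}(V)=V$, apply Theorem \ref{matched}(a). Otherwise Lemma \ref{locate}(1) shows that $U'=\Phi^{\HH}(V)$ lies in $\HH^2(Z')$ and $U=(\Phi^{\HH})^{-1}(V)$ lies in $\HH^2(Z)$.

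Add a second copy of $Y$, and let $V^{(1)},V^{(2)}$ be the two copies of $V$. Put $\Psi=1_Y\boxtimes\Phi$, and let $\rho$ exchange the two copies of $Y$. Consider
\[
\Theta=\Psi\rho\,\Psi^{-1}\rho\,\Psi:\D(Y\times Y\times Z)\longrightarrow\D(Y\times Y\times Z').
\]
On Hochschild cohomology its five factors act successively by
\begin{gather*}
V^{(1)}\to V^{(1)}\to V^{(2)}\to U\to U\to V^{(2)},\\
V^{(2)}\to U'\to U'\to V^{(2)}\to V^{(1)}\to V^{(1)}.
\end{gather*}
Thus $\Theta^{\HH}$ preserves $\HH^2(Y\times Y)$, and Theorem \ref{matched}(a) applies to $Y\times Y$.
\end{proof}

\subsection{The factors of a product}
For K3 surfaces the derived Torelli theorem gives additional information.

\begin{lemma}\label{K3}
Let $S,S'$ be K3 surfaces, and let $Z,Z'$ have trivial canonical bundles. If an equivalence $\Phi:\D(S\times Z)\to\D(S'\times Z')$ maps $\HH^2(S)$ onto $\HH^2(S')$, then $\D(S)\cong\D(S')$.
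\end{lemma}

\begin{proof}
Let $H,H'$ be the Mukai lattices of $S,S'$. The space $\HT^2(S)$ acts on $H_\C$ as the subspace $\bar\sigma\wedge H^{1,1}$ of $\bigwedge^2H_\C=\mathfrak{so}(H_\C)$, where $H^{1,1}$ includes $H^0(S)$ and $H^4(S)$. This subspace and its complex conjugate generate $\mathfrak{so}(H_\C)$. Hence $\Phi^H$ conjugates $\mathfrak{so}(H_\C)\otimes1$ onto $\mathfrak{so}(H'_\C)\otimes1$. By Schur's lemma, $\Phi^H=g\otimes h$ on even cohomology, with $g:H_\C\to H'_\C$ a similitude.

The map $\Phi^H$ identifies the lattices of Mukai vectors of topological $K^0$-classes \cite[\S2]{AT}. By the K\"unneth formula, these are $H\otimes\Lambda$ and $H'\otimes\Lambda'$, where $\Lambda,\Lambda'$ are the corresponding lattices of $Z,Z'$. An integral tensor of rank one is a product of integral tensors, so after rescaling $g$ and $h$ are integral. Taking determinants shows that $g:H\to H'$ is bijective. Both lattices are unimodular of signature $(4,20)$, so $g$ is an isometry.

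The common kernel of the operators in $\bar\sigma\wedge H^{1,1}$ is $\C\bar\sigma$, so $g$ is a Hodge isometry. K3 surfaces with Hodge isometric Mukai lattices are derived equivalent \cite{Or}.
\end{proof}

\begin{theorem}\label{factors}
Let $X=A\times Y_1\times\dots\times Y_r\times Z$ and $X'=A'\times Y'_1\times\dots\times Y'_{r'}\times Z'$, where $A,A'$ are abelian, the $Y_i,Y'_j$ are hyperk\"ahler, and $Z,Z'$ are products of Calabi--Yau varieties. If $\D(X)\cong\D(X')$, then $r=r'$ and, after renumbering,
\begin{enumerate}
\item[(i)] $\D(Z)\cong\D(Z')$,
\item[(ii)] $\D(Y_i\times Z)\cong\D(Y'_i\times Z')$ for every $i$,
\item[(iii)] $\D(Y_i)\cong\D(Y'_i)$ if $Z$ is a point or if $Y_i$ is a surface.
\end{enumerate}
\end{theorem}

\begin{proof}
All factors other than $A$ and $A'$ have $\HH^1=0$. Theorem \ref{matched}(b) therefore gives an equivalence
\[
\Phi:\D(Y_1\times\dots\times Y_r\times Z)\longrightarrow\D(Y'_1\times\dots\times Y'_{r'}\times Z').
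\]
The groups $H^2(\sO)$ and $H^0(\bigwedge^2T)$ vanish for $Z$ and $Z'$. By Lemma \ref{locate}, $\Phi^{\HH}$ maps each $\HH^2(Y_i)$ into some $\HH^2(Y'_j)$, and the same holds for its inverse. Hence $r=r'$, and after renumbering $\Phi^{\HH}(\HH^2(Y_i))=\HH^2(Y'_i)$. We also get $\dim Y_i=\dim Y'_i$, since $\dim Y_i$ is the largest $k$ such that $x^k\neq0$ for some $x\in\HH^2(Y_i)$.

Applying Theorem \ref{matched}(a) to $\prod_jY_j$ gives (i), and applying it to $\prod_{j\neq i}Y_j$ gives (ii). If $Z$ is a point, then so is $Z'$ by (i), and (iii) follows from (ii). If $Y_i$ is a surface, (iii) follows from Lemma \ref{K3}.
\end{proof}

\subsection{Fourier--Mukai partners}
Abuaf proved that a Fourier--Mukai partner of a symplectic variety is symplectic and has the same Hodge numbers \cite[Theorem 2 and the discussion following it]{Ab}. We use this only in the next proof.

\begin{theorem}\label{partners}
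Let $Y_1,\dots,Y_r$ be hyperk\"ahler varieties. The Fourier--Mukai partners of $Y_1\times\dots\times Y_r$ are exactly the products $Y'_1\times\dots\times Y'_r$ with $\D(Y'_i)\cong\D(Y_i)$ for all $i$.
\end{theorem}

\begin{proof}
An external product of equivalences is an equivalence, so all these products are partners. Conversely, let $X'$ be a partner. It is symplectic, and $\chi(\sO_{X'})=\prod_i\chi(\sO_{Y_i})\neq0$. Its Beauville--Bogomolov cover therefore has no Calabi--Yau factor and no abelian factor. So the universal cover of $X'$ is a product $\prod_jY'_j$ of hyperk\"ahler varieties.

Write the pullback of a symplectic form on $X'$ as $\sum_j\sigma_j$, with $\sigma_j$ a symplectic form on $Y'_j$. A deck transformation permutes the factors \cite{Be} and fixes this sum, so it permutes the $\sigma_j$. It then permutes the monomials in the $\bar\sigma_j$ which form a basis of $H^*(\sO)$. These have even degree, and the monomial $1$ is fixed, so the holomorphic Lefschetz number is positive. Thus every deck transformation has a fixed point and is the identity. Hence $X'=\prod_jY'_j$, and Theorem \ref{factors}(iii) finishes the proof.
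\end{proof}

For example, if a K3 surface $S$ has $N$ Fourier--Mukai partners up to isomorphism, then $S^r$ has exactly $\binom{N+r-1}{r}$, since the hyperk\"ahler factors of a product are unique up to order.

Theorem \ref{criterion} and Lemma \ref{restrict} make no use of a symplectic form. What is missing for Calabi--Yau factors is a substitute for Lemma \ref{isotropic}, as these varieties have $H^2(\sO)=0$. We do not know whether they can always be cancelled.

\end{document}
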